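\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dl}{\underline{D}}
\newcommand{\Du}{\overline{D}}

\begin{document}
\title{\sf The Limits of Effort Discrimination in Conflict Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how far effort discrimination can move equilibrium effort in a conflict network. The network is arbitrary, and so is the regime, which specifies the groups of battles in which each contestant must exert a common effort. Under Tullock technologies, rent dissipation is bounded by a power mean and the arithmetic mean of the stakes. For the lottery, the whole interval is attained under explicit conditions. In large battles, a logit technology whose elasticity has a limit at zero is neutral on all networks if and only if its marginal product at zero is infinite. Our main result covers all contest success functions. With linear costs and battle sizes of order $k$, the largest share of the prizes that a designer can be sure to elicit as effort is $1-(\theta+o(1))/\log k$, where $\theta$ is the Theil index of the prize per participant. One technology secures this share on every network, and there is a network on which no technology does better.
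\end{abstract}

\section{Introduction}

Firms, parties and armies often fight many battles at once, against different rivals and for different prizes. Conflict networks describe such situations. How hard the contestants fight depends on how finely they can target their effort. A firm that runs one national campaign faces different incentives from a firm that tailors its advertising to every market.

\citet{SXZ} compare two scenarios. Under uniform effort (UE), a contestant chooses one effort for all her battles. Under discriminatory effort (DE), she chooses battle by battle. On semi-symmetric networks, they show that the curvature of $h=f/f'$ ranks the two, where $f$ is the contest production function, and that neutrality characterizes the Tullock form. Three questions remain. What happens on asymmetric networks, where their numerical example has no definite sign? What happens between the two extremes? And can a designer choose a technology that elicits high effort whatever the network and the scope for discrimination?

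In this paper, we address these questions on arbitrary networks. A \emph{regime} assigns to each contestant a partition of her battles, and her effort must be constant on each cell. We measure the intensity of conflict by rent dissipation, which is total effort when costs are linear and determines total payoff when costs are isoelastic.

We first find which comparisons survive without symmetry (Theorem~\ref{thm:rank}). With linear costs, DE elicits at least as much effort as UE on all networks exactly when $f$ is Tullock, and on all bilateral networks exactly when $h$ is concave. No production function yields the opposite ranking on all networks. We then bound dissipation over all regimes for Tullock technologies and convex costs (Theorem~\ref{thm:limits}). For the lottery, the bounds describe the attainable set exactly when stakes are not too dispersed and the network is semi-symmetric or, with linear costs, satisfies a cut condition. On semi-symmetric networks, UE and DE agree because both lie at the top of this set.

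Neutrality returns when battles are large, but for a different reason. It holds on all networks and across all regimes exactly when $f'(0)=\infty$, provided that the elasticity of $f$ has a limit at zero (Theorem~\ref{thm:neutral}). The curvature of $h$ plays no role, and the lottery is the only concave Tullock technology that fails.

Our main result, Theorem~\ref{thm:design}, drops the logit form. Let costs be linear and battle sizes be of order $k$, and let the designer choose any contest success function. The largest share of the prizes that she can guarantee to elicit as effort is
\[
1-\frac{\theta+o(1)}{\log k},
\]
where $\theta$ is the Theil index of the prize per participant. Thus a single measure of inequality determines the rent that contestants can keep, and competition erodes this rent only logarithmically. The central step is to construct a network on which UE leaves this rent under every technology and in every equilibrium.

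The literature on conflict networks mostly studies unrestricted efforts; see \citet{FO}, \citet{XZZ} and \citet{CG}. Our uniqueness argument is the monotonicity argument of \citet{XZZ}, who also treat UE; see \citet{EQ} for its Bayesian counterpart. \citet{DGZ} obtain a different invariance result for two players whose efforts spill over between battles. Our question follows \citet{BBM}, who describe the outcomes of price discrimination over all segmentations of a market.

A regime can also be read as an information structure in a common-value contest. \citet{FJL} and \citet{EMS} relate the effect of public information to curvature. \citet{W03,W12} studies contests between informed and uninformed players, and \citet{W03} and \citet{Aiche} show that an information advantage lowers effort in two-player lottery contests. The regime that attains our lower bound is built from W\"arneryd's equilibrium. What Theorem~\ref{thm:limits} adds is that no information structure, and no network with the same battle sizes and prizes, goes lower.

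The closest work to Theorem~\ref{thm:design} is on robust auctions. \citet{Du} constructs an all-pay mechanism whose revenue guarantee with $k$ bidders approaches the full surplus at a logarithmic rate. \citet{BD} find the optimal mechanism when payments may depend on all bids, and its loss is of order $k^{-1/2}$. We borrow from these papers the use of local upward deviations. The technology in Theorem~\ref{thm:design}(1) is Du's, modified to always award the prize and tuned to give the exact constant. The converse, Theorem~\ref{thm:design}(2), is to our knowledge new. It shows that the logarithmic rate cannot be improved in a contest, where each player's cost depends on her own action alone.

Section~\ref{sec:example} gives an example, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:eqm} compares regimes. Section~\ref{sec:neutral} studies neutrality and optimal design. The proofs are in Appendix~\ref{sec:app}.

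\section{A motivating example}\label{sec:example}

Consider the triangle conflict of \citet{SXZ}. Three players fight three bilateral battles, each with prize $5$, and one trilateral battle with prize $72$. A total effort of $X$ costs $X^2/2$. Let $f(x)=x$, so that UE and DE yield the same total effort.

Now introduce a third regime. Divide each battle into equal pieces, one for each participant, and call that participant the \emph{leader} of the piece. A player may tailor her effort to each piece she leads, but must use a single effort in all her other pieces. In equilibrium this single effort is $1.200$. A leader exerts $0.091$ in a bilateral battle and $4.528$ in the trilateral one.

\begin{center}
\begin{tabular}{l||c|c}
Regime & Total effort per player & Payoff per player\\\hline
UE & $4.301$ & $19.75$\\
One leader per piece & $3.600$ & $22.52$\\
DE & $4.301$ & $19.75$
\end{tabular}
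\end{center}

The third regime treats the players symmetrically and lies between UE and DE, yet it lowers effort by 16 percent. Theorem~\ref{thm:limits} shows that the table displays both limits. As the regime varies, the average payoff takes exactly the values between those in the table.

\section{Model}\label{sec:model}

\paragraph{Players and battles} There are finite sets $\cN$ of players and $\cT$ of battles. Battle $t$ has a set $\cN_t$ of $n_t\ge2$ participants, a mass $\mu_t>0$, and a prize $v_t>0$ per unit of mass. The mass may be read as the size of a market. \citet{SXZ} take $\mu_t=1$, and integer masses amount to repeated battles. Player $i$ fights in a nonempty set $\cT_i$ of battles, of total mass $d_i=\mu(\cT_i)$.

\paragraph{Conflict structure} A \emph{seat} is a pair $(i,t)$ with $i\in\cN_t$, and has mass $\mu_t$. The mass of all seats, the total prize, and the seat average of a quantity $\phi_t$ are
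\[
M=\sum_t\mu_tn_t,\qquad V=\sum_t\mu_tv_t,\qquad \av{\phi}=\frac1M\sum_t\mu_tn_t\phi_t .
\]
We write $\bar n=\max_tn_t$ for the largest size and $\hat n=M/\mu(\cT)$ for the average size. The \emph{stake} of battle $t$ is $w_t=v_t(n_t-1)/n_t^2$.

A network is \emph{bilateral} if every $n_t=2$. It is \emph{balanced} if, for each size and prize, all players have the same mass of battles with that size and prize. Semi-symmetric networks are balanced. We assume neither property unless we say so.

\paragraph{Conflict technology} Until Section~\ref{sec:design}, player $i$ wins battle $t$ with probability
\[
p_i^t=\frac{f(x_i^t)}{Y_t},\qquad Y_t=\sum_{j\in\cN_t}f(x_j^t),
\]
where $x_i^t\ge0$ is her effort, and $p_i^t=1/n_t$ if $Y_t=0$. The function $f$ is continuous, with $f(0)=0$, and $f'>0\ge f''$ on $(0,\infty)$. Its right derivative $f'(0)$ may be infinite. The function $h=f/f'$, with $h(0)=0$, increases continuously from $0$ to $\infty$. The elasticity $e(x)=x/h(x)$ lies in $(0,1]$. The technology is \emph{Tullock} if $f$ is proportional to $x^r$ with $r\in(0,1]$, and it is the \emph{lottery} if $r=1$.

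\paragraph{Cost and payoff} Player $i$'s total effort is $X_i=\sum_{t\in\cT_i}\mu_tx_i^t$ and her average effort is $\bar x_i=X_i/d_i$. Her payoff is
\[
\Pi_i=\sum_{t\in\cT_i}\mu_tv_tp_i^t-d_i\,C(\bar x_i),
\]
where $C$ is continuously differentiable, convex and strictly increasing, with $C(0)=0$. When all $d_i$ are equal, this is an arbitrary common convex cost of total effort, as in \citet{SXZ}. Cost is \emph{linear} if $C(x)=x$, so that player $i$ pays $X_i$.

Let $\lambda_i=C'(\bar x_i)$ be her marginal cost. \emph{Dissipation} is $D=\sum_i\lambda_iX_i$. With linear cost, $D$ is total effort. With $C(x)=cx^\rho$, total payoff is $V-D/\rho$.

\paragraph{Regimes} A regime first divides each battle into finitely many pieces, which keep its participants and prize and share its mass. We treat the pieces as battles; this does not change $M$, $V$ or $\hat n$. The regime then partitions each $\cT_i$ into \emph{segments}, and player $i$ must exert the same effort throughout a segment. Under UE, each player has one segment. Under DE, each battle is a segment.

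\section{Equilibrium analysis}\label{sec:eqm}

Write $R_t=v_t/Y_t$ for the prize per unit of output in battle $t$.

\begin{prop}\label{prop:eqm}
Every network and regime has a unique pure-strategy equilibrium. It is characterized by $Y_t>0$ for all $t$ and, for each segment $S$ of each player $i$, with effort $x$ on $S$,
\begin{equation}\label{eq:foc}
f'(x)\sum_{t\in S}\mu_tR_t(1-p_i^t)\le\lambda_i\,\mu(S),\quad\text{with equality if }x>0.
\end{equation}
\end{prop}

There are two useful ways to add up these conditions. Multiplying \eqref{eq:foc} by $x$ and summing over segments gives
\begin{equation}\label{eq:D}
D=\sum_t\mu_tv_t\sum_{i\in\cN_t}p_i^t(1-p_i^t)\,e(x_i^t)\le V,
\end{equation}
where terms with zero effort vanish. Dividing \eqref{eq:foc} by $f'(x)$ and summing gives
\begin{equation}\label{eq:R}
\sum_t\mu_t(n_t-1)R_t\le\sum_t\mu_t\sum_{i\in\cN_t}\frac{\lambda_i}{f'(x_i^t)}.
\end{equation}
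The segments have disappeared from both relations, which is why they yield bounds for all regimes.

We begin with the direction of the effect. With linear cost, every participant of battle $t$ exerts $h^{-1}(w_t)$ under DE.

\begin{thm}\label{thm:rank}
Let cost be linear.
\begin{enumerate}
\item[(1)] DE yields at least as much total effort as UE on every network if and only if $f$ is Tullock.
\item[(2)] DE yields at least as much total effort as UE on every bilateral network if and only if $h$ is concave.
\item[(3)] For every $f$, the ratio of total effort under UE to that under DE has infimum zero over bilateral networks.
\end{enumerate}
When the condition in (1) or (2) holds, DE maximizes total effort over all regimes on the networks concerned.
\end{thm}

Thus the advantage of UE under convex $h$ depends on symmetry. Without symmetry, UE also makes battles lopsided, and this can outweigh any curvature.

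We turn to the size of the effect. For $f(x)=x^r$, define
\[
\Dl=rM\av{w^{1/(1+r)}}^{1+r},\qquad \Du=rM\av{w}.
\]
Two conditions are relevant for the lottery. The first says that no stake is too small:
\begin{equation}\label{eq:disp}
\sqrt{w_t}\ge\Bigl(1-\frac1{n_t}\Bigr)\av{\sqrt w}\quad\text{for all }t.
\end{equation}
For the second, let $\delta_t=\frac{n_t}{n_t-1}(\sqrt{w_t}-\av{\sqrt w})$. Call its positive part $\delta_t^+$ the excess of battle $t$, and its negative part $\delta_t^-$ the shortfall. The \emph{cut condition} requires, for every $A\subseteq\cN$,
\begin{equation}\label{eq:cut}
\sum_t\mu_t\delta_t^-\,(|A\cap\cN_t|-1)^+\le\sum_t\mu_t\delta_t^+\min\{|A\cap\cN_t|,\,n_t-1\}.
\end{equation}
On a bilateral network, it says that the shortfall of the battles inside any group is covered by the excess of the battles that touch the group. Every star satisfies it.

\begin{thm}\label{thm:limits}
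Let $f(x)=x^r$ with $r\in(0,1]$.
\begin{enumerate}
\item[(1)] On every network and in every regime, $\Dl\le D\le\Du$.
\item[(2)] Let $r=1$ and let \eqref{eq:disp} hold. Suppose that the network is balanced, or that cost is linear and \eqref{eq:cut} holds. Then the set of values of $D$ over all regimes is exactly $[\Dl,\Du]$.
\item[(3)] On every balanced network, UE and DE give $D=\Du$, and some regime gives $D\le2\bar n^{1-r}\Dl$.
\end{enumerate}
\end{thm}

The bounds depend neither on the cost function nor on who fights whom. For the lottery, $\Du-\Dl$ is $M$ times the variance of $\sqrt w$ across seats. By part (3), $\Dl$ is then within a factor of two of the true minimum on every balanced network, however dispersed the prizes are. In Section~\ref{sec:example}, the stakes are $5/4$ and $16$, condition \eqref{eq:disp} holds, and $[\Dl,\Du]=[(4+\sqrt5)^2,\,55.5]$.

\section{Neutrality and discussion}\label{sec:neutral}

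By Theorem~\ref{thm:rank}(3), no production function is exactly neutral on all networks. We now ask whether competition restores neutrality as battles grow.

A \emph{profile} is a finite list $(\pi_\omega,v_\omega,\nu_\omega)_{\omega\in\Omega}$ with $\pi_\omega,v_\omega>0$, positive integers $\nu_\omega$, and distinct pairs $(v_\omega,\nu_\omega)$. For $k\ge2$, let $\cG_k$ be the collection of all networks that consist, for each $\omega$, of a mass $\pi_\omega$ of battles with prize $v_\omega$ and size $n_\omega=k\nu_\omega$. The set of players and the pattern of participation are unrestricted.

For any network, the relative prize per participant and its Theil index are
\[
u_t=\frac{v_t/n_t}{V/M},\qquad\theta=\av{u\log u}.
\]
Since $\av u=1$, we have $\theta\ge0$, with equality only if $v_t/n_t$ is constant. On $\cG_k$, the numbers $V$, $u_\omega$ and $\theta$ depend only on the profile.

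\subsection{Neutrality}

\begin{defn}\rm
A production function is \emph{neutral in large battles} if, for every profile and cost function, the supremum of the difference in $D$ between two regimes on a network in $\cG_k$ tends to zero as $k\to\infty$.
\end{defn}

\begin{thm}\label{thm:neutral}
Suppose that $r=\lim_{x\downarrow0}e(x)$ exists. Then $f$ is neutral in large battles if and only if $f'(0)=\infty$. More precisely:
\begin{enumerate}
\item[(1)] If $f'(0)=\infty$, then $D\to rV$ uniformly over all networks in $\cG_k$ and all regimes.
\item[(2)] If $f'(0)<\infty$, cost is linear and $\theta>0$, then $D\to V$ under DE, but there are networks in $\cG_k$ with $\limsup_kD<V$ under UE.
\end{enumerate}
\end{thm}

The limit $r$ exists whenever $h$ is convex or concave, since $e$ is then monotone. The intuition is as follows. If $f'(0)=\infty$, the many small efforts of contestants who cannot target add up to a large output, and a contestant who can target cannot afford to dominate a battle. If $f'(0)<\infty$, that output stays bounded and she keeps a share of the most valuable battles.

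It follows that no fixed Tullock technology in our class dissipates the whole prize on all large networks. Exponents below one leave the share $1-r$, and the lottery is vulnerable to targeting. One needs both $f'(0)=\infty$ and $r=1$, and these are compatible.

\begin{prop}\label{prop:entropy}
Let cost be linear and $f(x)=(1+x)\log(1+x)-x\log x$. For every profile, $V-D=O(1/\log k)$ uniformly over all networks in $\cG_k$ and all regimes.
\end{prop}

This rate is slow. We show next that no technology has a better one when $\theta>0$.

\subsection{Optimal design}\label{sec:design}

Let cost be linear, and list the participants of each battle in some order. A \emph{general technology} specifies, for each size $n$ and prize $v$, a Borel map from effort vectors in $\bR_+^n$ to winning probabilities that sum to at most one. It need not be symmetric, monotone or continuous, and it may withhold the prize. It depends on the participants only through their list of efforts. We allow mixed strategies, and $D$ now denotes expected total effort.

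A technology \emph{guarantees} $G$ on $\cG_k$ if, on every network in $\cG_k$ and in every regime, an equilibrium exists and every equilibrium has $D\ge G$. Let $G_k$ be the supremum of the guarantees of all general technologies.

The following \emph{random-standard technology} adapts the exponential price auction of \citet{Du}. Given $L>0$, put $A=\log(1+L)$ and $a=V/(MA)$. An effort $x$ earns the score
\[
s(x)=\min\Bigl\{1,\ \frac1A\log\Bigl(1+\frac xa\Bigr)\Bigr\}.
\]
A standard is drawn uniformly from $[0,1]$. The winner is drawn uniformly from the participants whose scores meet the standard, or from all participants if none does.

\begin{thm}\label{thm:design}
For every profile,
\[
\frac{G_k}{V}=1-\frac{\theta+o(1)}{\log k}\qquad\text{as }k\to\infty.
\]
More precisely:
\begin{enumerate}
\item[(1)] Under the random-standard technology, every network and regime has an equilibrium, and every equilibrium satisfies
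\[
1-\frac DV\le\frac{\theta+2L/\hat n+1/L}{\log(1+L)}.
\]
\item[(2)] There are networks in $\cG_k$ on which, under UE, every equilibrium of every general technology satisfies
\[
1-\frac DV\ge\frac{\theta-o(1)}{\log k},
\]
where the term $o(1)$ depends only on $k$ and the profile.
\end{enumerate}
\end{thm}

The formula for $G_k$ follows by taking $L=k/\log k$ in part (1), since $\hat n\ge k$.

In part (1), the designer needs to know only $k$ and the average prize per seat. In part (2), she knows the network, may tailor the rules to the size and prize of each battle, and may select the equilibrium. These advantages are worth nothing at order $1/\log k$. Under DE, by contrast, the lottery already leaves a share of at most $1/k$. Hence $\theta/\log k$ is also, to first order, the largest share of the prizes that an optimizing designer can lose because efforts must be uniform.

The network in part (2) arranges the players on a ladder. Players on higher rungs are geometrically rarer, and their battles are tilted slightly toward those with high $u_t$. Each player can copy the effort of the player one rung below at the same cost per battle, so every rung earns a rent. The ladder needs about $\log k$ rungs, up to a constant factor, for its top to be absent from almost all battles. Spreading the total tilt $\log u_t$ evenly over the rungs gives the rent $V\theta/\log k$.

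\subsection{Discussion}

\paragraph{Common-value contests and auctions} Suppose that cost is linear, that all $N$ players take part in all battles, and that the masses sum to one. Battles are then states of the world, and regimes are the finite information structures of a common-value contest. Theorem~\ref{thm:limits} says that expected total effort in the lottery lies between $\frac{N-1}{N}(\bE\sqrt v)^2$ and $\frac{N-1}{N}\bE v$ under every such structure.

When all $\nu_\omega=1$, the network in Theorem~\ref{thm:design}(2) is also an information structure, with the rungs as signals. The proof uses only that a player's payment depends on her own action and that equilibrium payoffs are nonnegative. It therefore applies to every all-pay selling mechanism with voluntary participation. For a finitely supported positive value, the best revenue guarantee of such mechanisms is
\[
\bE v-\frac{\bE[v\log(v/\bE v)]+o(1)}{\log N}.
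\]
Thus the faster rate of \citet{BD} requires payments that depend on the bids of others.

\paragraph{Dispersed prizes} Condition \eqref{eq:disp} is not necessary for attaining $\Dl$. Let $v=(s_1+\dots+s_N)^2$, where the $s_i$ are positive, independent and identically distributed with finite support, and let player $i$'s segments be the values of $s_i$. Under the lottery with linear cost, the efforts $x_i=(N-1)\bE[s_1]s_i$ satisfy \eqref{eq:foc} and give $D=\Dl$.

\paragraph{What remains open} We have not found the exact minimum of $D$ for $r<1$, or for the lottery on all networks. Theorem~\ref{thm:design} gives the leading term of $V-G_k$ for linear costs, but not the exact value for a given $k$.

\appendix
\section{Appendix}\label{sec:app}

\subsection{Preliminary result}

For any effort profile, let $m=\sum_id_i\bar x_i/M$ and $\bar\lambda=\sum_id_i\lambda_i/M$ be the average effort and the average marginal cost. Then
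\begin{equation}\label{eq:avg}
Mm\bar\lambda\le D,\qquad MC(m)\le D,\qquad\bar\lambda\le C'(1)+D/M.
\end{equation}
Indeed, $\sum_id_i=M$, so $D-Mm\bar\lambda=\sum_id_i(C'(\bar x_i)-C'(m))(\bar x_i-m)\ge0$. The second inequality follows from Jensen's inequality and $C(x)\le xC'(x)$. The third follows from $C'(x)\le C'(1)+xC'(x)$.

\subsection{Proof of Proposition~\ref{prop:eqm}}

\begin{proof}
If $Y_t=0$, a participant can win battle $t$ at arbitrarily small cost, so the profile is not an equilibrium. Each payoff is concave in the player's own efforts. Hence, when all $Y_t>0$, the first-order conditions \eqref{eq:foc} are necessary and sufficient.

\emph{Existence.} Choose $B>1$ so that, for each $i$, an effort of at least $B$ on any segment costs more than $V+d_iC(1)$. Such a strategy is worse than exerting $1$ everywhere. Restrict efforts to $[\varepsilon,B]$, where $0<\varepsilon<1$. Payoffs are now continuous and concave in own efforts, so a pure equilibrium exists \citep{Gl}. Its efforts are below $B$, so the inequality in \eqref{eq:foc} holds. Applying it to a participant with $p_i^t\le1/2$ gives $\mu_tv_tf'(B)/(2Y_t)\le d_iC'(B)$. Thus $Y_t$ is bounded away from zero as $\varepsilon\to0$.

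Take a limit point of these equilibria. Payoffs are continuous there, and no deviation to strictly positive efforts is profitable. Any other deviation earns at most the limit of the payoffs from strictly positive deviations that approach it. So the limit point is an equilibrium.

\emph{Uniqueness.} Use the outputs $y=f(x)$ as strategies. Each player's cost is convex in her outputs. Let $y$ and $\hat y$ be equilibria. Add the first-order conditions at $y$ in the direction $\hat y-y$ to those at $\hat y$ in the direction $y-\hat y$. By convexity of costs,
\[
\sum_t\mu_tv_t\sum_{i\in\cN_t}(y_i^t-\hat y_i^t)\Bigl(\frac{1-p_i^t}{Y_t}-\frac{1-\hat p_i^t}{\hat Y_t}\Bigr)\ge0.
\]
The inner sum equals
\[
-\|p^t-\hat p^t\|^2-\Bigl(\frac{Y_t}{\hat Y_t}+\frac{\hat Y_t}{Y_t}-2\Bigr)(1-p^t\cdot\hat p^t)\le0.
\]
So $p^t=\hat p^t$ in every battle, and $Y_t=\hat Y_t$ in every battle with at least two active participants. By \eqref{eq:foc}, a segment with positive effort in either equilibrium contains such a battle. Hence $y=\hat y$.
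\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

\begin{proof}
With linear cost, \eqref{eq:foc} implies that the effort $x$ on a segment $S$ of player $i$ satisfies
\begin{equation}\label{eq:h}
h(x)=\frac1{\mu(S)}\sum_{t\in S}\mu_tv_tp_i^t(1-p_i^t).
\end{equation}

\emph{Part (2).} In a bilateral battle, $v_tp_i^t(1-p_i^t)\le w_t$. If $h$ is concave, then $h^{-1}$ is increasing and convex, and \eqref{eq:h} gives $\mu(S)x\le\sum_{t\in S}\mu_th^{-1}(w_t)$. The right side is the effort on $S$ under DE.

Conversely, let two players fight two battles with masses $s,1-s$ and stakes $w,w'$. Each exerts a total of $h^{-1}(sw+(1-s)w')$ under UE and $sh^{-1}(w)+(1-s)h^{-1}(w')$ under DE. The ranking for all $s,w,w'$ makes $h^{-1}$ convex, so $h$ is concave.

\emph{Part (1).} If $f$ is Tullock, then \eqref{eq:D} and $\sum_i(p_i^t)^2\ge1/n_t$ give $D\le r\sum_t\mu_tv_t(1-1/n_t)$, with equality under DE.

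Conversely, suppose that the ranking holds on every network. By part (2), $h$ is concave, so $e$ is nondecreasing. Suppose that $e(x)>e(0+)$ for some $x$. Choose an integer $l\ge2$ with $(1-1/l)e(x)>e(0+)$, and put $v=l^2h(x)/(l-1)$. Then $lx=v(1-1/l)e(x)>ve(0+)$. Under DE, total effort in a battle of mass one, prize $v$ and size $n$ tends to $ve(0+)$ as $n\to\infty$. Fix $n\ge l+2$ for which it is less than $lx$.

Let $n-l$ of these players also fight each other in a battle of mass $b$ and prize $b^{-2}$, and let $b\to\infty$. Under DE, this adds at most $1/b$ to total effort. Under UE, each of these players exerts at most $V/b\to0$. The other $l$ players have a common effort $z\le V$ and a common winning probability $p\le1/2$, by uniqueness. By \eqref{eq:foc}, output in the first battle is at least $vf'(V)/2$, which is bounded away from zero. So $p\to1/l$, and \eqref{eq:h} gives $z\to x$. For large $b$, UE therefore yields more effort than DE, a contradiction. Hence $e$ is constant and $f$ is Tullock.

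\emph{Part (3).} Let players 1 and 2 fight a battle of mass and prize one. Let players 2 and 3 fight a battle of mass $b$ and prize $b^{-2}$. Under UE, $x_2\le V/b\to0$ as $b\to\infty$. Player 1's winning probability $p$ satisfies $h(x_1)=p(1-p)$. If $p(1-p)$ stayed away from zero along a subsequence, so would $x_1$, and then $p\to1$, a contradiction. By \eqref{eq:D}, $D\le2p(1-p)+1/b\to0$. Under DE, $D\ge2h^{-1}(1/4)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}}

\begin{proof}
\emph{Part (1).} The upper bound follows from \eqref{eq:D} and $\sum_i(p_i^t)^2\ge1/n_t$. For the lower bound, let $\xi_t>0$ be the average effort in battle $t$, so that $\av\xi=m$. Concavity gives $Y_t\le n_t\xi_t^r$. By \eqref{eq:R} and the concavity of $x^{1-r}$, read as $1$ when $r=1$,
\[
rM\av{w\xi^{-r}}\le r\sum_t\mu_t(n_t-1)R_t\le\sum_id_i\lambda_i\bar x_i^{1-r}.
\]
H\"older's inequality gives $\av{w^{1/(1+r)}}^{1+r}\le m^r\av{w\xi^{-r}}$. Since $\bar x_i^{1-r}m^r\le(1-r)\bar x_i+rm$, we obtain from \eqref{eq:avg}
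\[
\Dl\le\sum_id_i\lambda_i\bar x_i^{1-r}m^r\le(1-r)D+rMm\bar\lambda\le D.
\]

\emph{Reduction to linear cost.} Suppose that an equilibrium under linear cost gives all players the same average effort $\bar x$. Let $\lambda>0$ solve $\lambda=C'(\bar x/\lambda)$. By \eqref{eq:foc}, dividing all efforts by $\lambda$ gives the equilibrium under $C$, with the same $D$. All equilibria constructed below on balanced networks have equal average efforts, so we may take cost to be linear. DE then has efforts $rw_t$, and on a balanced network UE has the common effort $r\av w$. Both give $\Du$.

\emph{Regimes with leaders.} Declare some battles to be \emph{led}. Divide a led battle $t$ into pieces of mass $\psi_{it}\mu_t$, where $\psi_{it}\ge0$ and $\sum_{i\in\cN_t}\psi_{it}=1$, omitting empty pieces. Player $i$ leads her piece and has it as a separate segment. All her remaining pieces and battles form one segment, her \emph{pool}.

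Let every player exert $a>0$ on her pool, and let the leaders in battle $t$ exert $az_t$. Put $g_t=rw_t/a$ and $Z_t=z_t^r+n_t-1$. A leader's condition \eqref{eq:foc} holds with equality if
\begin{equation}\label{eq:lead}
n_t^2g_t=z_t^{1-r}Z_t^2.
\end{equation}
Given \eqref{eq:lead}, the marginal benefit of any other participant is $z_t^{1-r}(Z_t-1)/(n_t-1)$. In a battle that is not led, it is $g_t$. So the condition for player $i$'s pool is
\begin{equation}\label{eq:pool}
\sum_{t\in\cT_i\text{ led}}\mu_t(1-\psi_{it})\Bigl(\frac{z_t^{1-r}(Z_t-1)}{n_t-1}-1\Bigr)+\sum_{t\in\cT_i\text{ not led}}\mu_t(g_t-1)=0.
\end{equation}

\emph{Part (2).} Let all battles be led, and set $a=\av{\sqrt w}^2$ and $Z_t=n_t\sqrt{w_t/a}$. Then \eqref{eq:lead} holds, and $z_t\ge0$ by \eqref{eq:disp}. Total effort is $\sum_t\mu_taZ_t=Ma=\Dl$. Condition \eqref{eq:pool} becomes
\begin{equation}\label{eq:flow}
\sum_{t\in\cT_i}\mu_t(1-\psi_{it})\delta_t=0\quad\text{for all }i.
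\end{equation}
On a balanced network, $\psi_{it}=1/n_t$ solves \eqref{eq:flow}.

In general, the vectors of left sides of \eqref{eq:flow} form a compact convex set as $\psi$ varies. Its support function is
\[
H(c)=\sum_t\mu_t\Bigl[\delta_t^+\Bigl(\sum_{i\in\cN_t}c_i-\min_{i\in\cN_t}c_i\Bigr)-\delta_t^-\Bigl(\sum_{i\in\cN_t}c_i-\max_{i\in\cN_t}c_i\Bigr)\Bigr].
\]
Adding a constant to $c$ leaves $H$ unchanged, because $\sum_t\mu_t(n_t-1)\delta_t=0$. For $c\ge0$, we have $H(c)=\int_0^\infty H(\mathbf 1_{\{i:c_i>s\}})\,ds$. Condition \eqref{eq:cut} says that $H(\mathbf 1_A)\ge0$ for all $A$. So $H\ge0$ everywhere, the set contains the origin, and \eqref{eq:flow} has a solution.

Thus $\Dl$ is attained. Now apply this regime to a fraction $s$ of every battle and DE to the rest. With linear cost the two parts do not interact, and $D=s\Dl+(1-s)\Du$.

\emph{Part (3).} Given $a$, let the battles with $g_t>1$ be led, with $\psi_{it}=1/n_t$. Equation \eqref{eq:lead} has a unique solution $z_t>1$. Put
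\[
\chi_t=\frac{1+z_t^{1-r}(Z_t-1)}{n_t}\ \text{ if $t$ is led},\qquad\chi_t=g_t\ \text{ otherwise}.
\]
On a balanced network, \eqref{eq:pool} reads $\av\chi=1$. Each $\chi_t$ increases continuously from $0$ to $\infty$ with $g_t$, so some $a>0$ solves this equation.

In a led battle, $n_t\chi_t=1+z_t+(n_t-2)z_t^{1-r}\ge z_t+n_t-1$, so average effort is at most $a\chi_t$. In the other battles it is $a$. Hence $D\le Ma(\av\chi+1)=2Ma$.

In a led battle we also have $n_t\chi_t\le z_t^{1-r}Z_t$ and $z_t^r\le Z_t$. Therefore
\[
(n_t\chi_t)^{1+r}\le z_t^{1-r}z_t^{r(1-r)}Z_t^{1+r}\le z_t^{1-r}Z_t^2=n_t^2g_t.
\]
So $\chi_t^{1+r}\le\bar n^{1-r}g_t$, which also holds when $g_t\le1$. It follows that
\[
1=\av\chi^{1+r}\le\bar n^{1-r}\av{g^{1/(1+r)}}^{1+r}=\bar n^{1-r}\,\frac{\Dl}{Ma},
\]
and $D\le2\bar n^{1-r}\Dl$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:neutral} and Proposition~\ref{prop:entropy}}

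\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
\emph{Part (1).} Take any sequence of networks in $\cG_k$, $k\ge4$, and any regimes. Since $D\le V$ and $M\to\infty$, \eqref{eq:avg} shows that $m\to0$ and that $\bar\lambda$ is bounded. Fix $K>1$ and $\delta>0$.

The seats with effort above $Km$ have mass at most $M/K$. Call a battle \emph{crowded} if more than half of its participants exceed $Km$. The seats of crowded battles have mass at most $2M/K$. In any other battle, the sum of $1-p_i^t$ over participants with effort at most $Km$ is at least $n_t/2-1\ge n_t/4$. Dividing \eqref{eq:foc} by $f'(x)$ and summing over the segments with $x\le Km$ gives
\[
\sum_{t\text{ not crowded}}\mu_tn_tR_t\le\frac{4M\bar\lambda}{f'(Km)}.
\]
Call a battle \emph{good} if it is not crowded and $R_t\le R^*:=K\bar\lambda/f'(Km)$. The seats of the other battles have mass at most $6M/K$. Their prizes therefore total at most $6V\max_\omega u_\omega/K$.

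In a good battle, $v_tp_i^t\le R^*f(x_i^t)$. Since $f(x)/x$ is nonincreasing and $f'(Km)\to\infty$,
\begin{align*}
\sum_{t\text{ good}}\mu_tv_t\sum_{i:\,x_i^t>\delta}p_i^t&\le R^*\frac{f(\delta)}\delta Mm\le\frac{KVf(\delta)}{\delta f'(Km)}\to0,\\
\sum_{t\text{ good}}\mu_tv_t\sum_{i:\,x_i^t\le\delta}(p_i^t)^2&\le\mu(\cT)R^*f(\delta)\to0.
\end{align*}
By \eqref{eq:D},
\[
|D-rV|\le\sum_t\mu_tv_t\sum_ip_i^t\,\bigl|(1-p_i^t)e(x_i^t)-r\bigr|.
\]
The last factor is at most $1$, and also at most $p_i^t+|e(x_i^t)-r|$. Combining the estimates,
\[
\limsup_k|D-rV|\le\frac{6V\max_\omega u_\omega}K+V\sup_{0<x\le\delta}|e(x)-r|.
\]
Let $K\to\infty$ and $\delta\to0$.

\emph{Part (2).} Normalize $f'(0)=1$. Then $f(x)\le x$ and $e(0+)=1$, so \eqref{eq:D} gives $D\to V$ under DE.

Take $\max_\omega n_\omega$ players, called hubs. For each $\omega$, spread the mass $\pi_\omega$ evenly over battles, one for each set of $n_\omega-1$ hubs. Complete each battle with a local player who fights nowhere else. Under UE, all hubs exert the same effort $a$, by uniqueness. Since $D\le V$, we have $a\le V/(M-\mu(\cT))$.

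As $\theta>0$, some $\omega$ has $u_\omega>1$. Let $x$ and $p$ be the common effort and winning probability of the local players in those battles. Suppose that $p\to0$ along a subsequence. Output there satisfies $Y\le n_\omega a/(1-p)$, which is bounded. So $f(x)=pY\to0$ and $f'(x)\to1$. But \eqref{eq:foc} gives
\[
f'(x)(1-p)^2\le\frac{n_\omega a}{v_\omega}\le\frac{1+o(1)}{u_\omega},
\]
a contradiction. Hence $\liminf_kp>0$, and \eqref{eq:D} gives $D\le V-\pi_\omega v_\omega p^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Here $f'(x)=\log(1+1/x)$ and $f(x)=xf'(x)+\log(1+x)$. So all efforts are positive, and $1-e(x)\le x/f(x)\le1/f'(x)$. By \eqref{eq:D},
\[
V-D\le\sum_t\mu_tv_t\sum_i(p_i^t)^2+\sum_t\mu_tR_t\sum_i\frac{f(x_i^t)}{f'(x_i^t)}.
\]
Let $\bar v=\max_tv_t$. By \eqref{eq:h} and $x\le h(x)$, all efforts are at most $\bar v$. The first term is thus at most $f(\bar v)\sum_t\mu_tR_t$.

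On a segment $S$ with effort $x$, \eqref{eq:foc} shows that $1/f'(x)$ is at most the average of $R_t$ over $S$. By the Cauchy--Schwarz inequality, $\sum_{t\in S}\mu_tR_t/f'(x)\le\sum_{t\in S}\mu_tR_t^2$. The second term is thus at most $\sum_t\mu_tR_t^2Y_t\le\bar v\sum_t\mu_tR_t$.

Finally, $1/f'(x)=\int_0^1x^s(1+x)^{1-s}ds$ is increasing and concave. So \eqref{eq:R} and $m\le V/M$ give $(k-1)\sum_t\mu_tR_t\le M/f'(V/M)$. Therefore
\[
V-D\le\frac{(\bar v+f(\bar v))M}{(k-1)\log(1+M/V)},
\]
and $M$ is proportional to $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:design}}

\begin{proof}[Proof of part (1)]
A score $s\le1$ requires the effort $x=a(e^{As}-1)$, whose derivative in $s$ is $A(x+a)$. The top score requires $B=aL$, and larger efforts are dominated. In a battle of size $n$,
\[
p_i=\int_0^{s_i}\frac{dy}{|\{j:s_j\ge y\}|}+\frac{1-\max_js_j}n.
\]
This is Lipschitz in the scores. A game with compact metric strategy sets and continuous payoffs has a mixed equilibrium \citep{Gl}, so an equilibrium exists.

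At $s_i<1$, the right derivative of $p_i$ in $s_i$ is
\[
\partial_ip_i=\frac1{1+|\{j:s_j>s_i\}|}-\frac1n\mathbf 1\{s_i=\max_js_j\}.
\]
Let $K$ participants have the top score, and rank the others by decreasing score. Their first terms sum to at least $\sum_{l=K+1}^n1/l$. The subtracted terms vanish if $K\ge1$ and sum to at most one if $K=0$. Hence
\begin{equation}\label{eq:div}
\sum_{i:\,s_i<1}\partial_ip_i\ge\sum_{l=\max\{K,1\}+1}^n\frac1l\ge\log\frac n{K+2}.
\end{equation}

Fix an equilibrium. In any regime, a player can replace each of her scores $s$ by $\min\{s+\varepsilon,1\}$, and this is not profitable. Divide the change in her payoff by $\varepsilon$, let $\varepsilon\downarrow0$ by bounded convergence, and sum over players. By \eqref{eq:div},
\[
\bE\sum_t\mu_tv_t\log\frac{n_t}{K_t+2}\le A\,\bE\sum_t\mu_t\sum_{i:\,s_i^t<1}x_i^t+AaM.
\]
The participants with the top score exert at least $B$ each, and $AaM=V$. Therefore
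\[
AD\ge\bE\sum_t\mu_t\Bigl[ABK_t+v_t\log\frac{n_t}{K_t+2}\Bigr]-V.
\]
Apply $\log y\le y-1$ to $y=AB(K_t+2)/v_t$. Since $AB=LV/M$, the bracket is at least
\[
v_t+v_t\log\frac{n_tAB}{v_t}-2AB=v_t+v_t\log\frac L{u_t}-\frac{2LV}M.
\]
Now $\sum_t\mu_tv_t\log u_t=V\theta$, so $AD\ge V(\log L-\theta-2L/\hat n)$. The claim follows from $A-\log L\le1/L$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\sigma_\omega=\pi_\omega n_\omega/M$ be the share of seats in battles of kind $\omega$. It does not depend on $k$, and
\[
\sum_\omega\sigma_\omega=\sum_\omega\sigma_\omega u_\omega=1,\qquad\theta=\sum_\omega\sigma_\omega u_\omega\log u_\omega.
\]
Fix $\zeta,\tau,\eta\in(0,1)$. Until the last step, limits are taken as $k\to\infty$ with these numbers fixed.

\emph{Step 1: The ladder.} The rungs are $j=0,\dots,J$, where
\[
J=\Bigl\lceil\frac{\log k+\log\log k}{\log(1/\zeta)}\Bigr\rceil.
\]
Rung $j$ holds the share $g_j$ of the seats, where $g_j=(1-\zeta)\zeta^j$ for $j<J$ and $g_J=\zeta^J$. Thus $\sum_{l>j}g_l=g_j\zeta/(1-\zeta)$ for $j<J$, and $Mg_J\to0$. Put $s_j=\tau j/J$ and
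\[
\beta(s)=1-(1-\eta)\sum_\omega\sigma_\omega u_\omega^s.
\]
The function $\beta$ is concave and $\beta(0)=\beta(1)=\eta$, so $\beta\ge\eta$ on $[0,1]$.

We divide the battles of each kind $\omega$ into a \emph{main class} $(\omega,1)$ and a \emph{buffer class} $(\omega,0)$. Each class $c$ inherits its size $n_c$, its prize $v_c$ and the value $u_c$ from its kind. A player on rung $j$ will have the fraction $q_c(j)$ of her battles in class $c$, where
\[
q_{\omega,1}(j)=(1-\eta)\sigma_\omega u_\omega^{s_j},\qquad q_{\omega,0}(j)=b_\omega\beta(s_j),\qquad b_\omega=\frac{\sigma_\omega-\sum_jg_jq_{\omega,1}(j)}{\sum_jg_j\beta(s_j)}.
\]
Since $\sum_jg_js_j\le\zeta/((1-\zeta)J)\to0$, we have $\sum_jg_jq_{\omega,1}(j)\to(1-\eta)\sigma_\omega$. So $b_\omega>0$ for large $k$. Also $\sum_\omega b_\omega=1$, and hence $\sum_cq_c(j)=1$. The numbers $\sigma_c=\sum_jg_jq_c(j)$ satisfy
\begin{equation}\label{eq:shares}
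\sigma_{\omega,1}+\sigma_{\omega,0}=\sigma_\omega,\qquad\sigma_{\omega,0}\to\eta\sigma_\omega.
\end{equation}

\emph{Step 2: The network.} Let $N=\max_\omega n_\omega$. The players are the pairs $(i,j)$ of a label $i\in\{1,\dots,N\}$ and a rung $j$. Class $c$ has total mass $M\sigma_c/n_c$, and so total prize $V_c=V\sigma_cu_c$. Its mass is distributed over the possible lists of participants according to the following lottery. Draw $n_c$ distinct labels uniformly and list them in increasing order. Then give each label, independently, the rung $j$ with probability $g_jq_c(j)/\sigma_c$. Each resulting list is one battle.

By \eqref{eq:shares}, this finite network belongs to $\cG_k$. Player $(i,j)$ fights in class-$c$ battles of total mass $(M/N)g_jq_c(j)$. Given the class and her label, the joint distribution of her position in the list and of her rivals does not depend on her rung.

\emph{Step 3: Rents.} Fix any general technology and any equilibrium under UE. Let $x_i(j)$ be the expected effort of player $(i,j)$, and let $Q_{ic}(j)$ be her average winning probability in class $c$. Her payoff is $(M/N)g_jU_i(j)$, where
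\[
U_i(j)=\sum_cq_c(j)v_cQ_{ic}(j)-x_i(j).
\]
Zero effort is available, so $U_i(j)\ge0$. If player $(i,j+1)$ copies the strategy of $(i,j)$, then by Step 2 she wins with probability $Q_{ic}(j)$ in class $c$. Hence
\[
U_i(j+1)-U_i(j)\ge\sum_c\bigl(q_c(j+1)-q_c(j)\bigr)v_cQ_{ic}(j).
\]
As in \citet{My}, we add up these constraints by parts:
\[
\sum_jg_jU_i(j)=U_i(0)+\frac\zeta{1-\zeta}\sum_{j<J}g_j\bigl(U_i(j+1)-U_i(j)\bigr).
\]
Let $W_c(j)=(M/N)\sum_ig_jq_c(j)v_cQ_{ic}(j)$ be the total prize won in class $c$ by rung $j$. Then the total payoff $\Pi$ satisfies
\begin{equation}\label{eq:rent}
\Pi\ge\frac\zeta{1-\zeta}\sum_c\sum_{j<J}\Bigl(\frac{q_c(j+1)}{q_c(j)}-1\Bigr)W_c(j).
\end{equation}

\emph{Step 4: A bound that does not depend on who wins.} In a main class,
\[
\frac{q_{\omega,1}(j+1)}{q_{\omega,1}(j)}-1=u_\omega^{\tau/J}-1\ge\frac\tau J\log u_\omega.
\]
In a buffer class, the concavity of $\beta$ and $\beta(1)>0$ give
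\[
\frac{q_{\omega,0}(j+1)}{q_{\omega,0}(j)}-1\ge\frac{1-s_{j+1}}{1-s_j}-1\ge-\frac\tau J\cdot\frac1{1-\tau}.
\]
Put
\[
\ell_{\omega,1}=\log u_\omega,\qquad\ell_{\omega,0}=-\frac1{1-\tau},\qquad\varepsilon=\frac{\tau\zeta}{(1-\zeta)J}.
\]
Since $W_c(j)\ge0$, \eqref{eq:rent} yields $\Pi\ge\varepsilon\sum_c\ell_c\sum_{j<J}W_c(j)$.

Let $O_c\ge0$ be the prize withheld in class $c$. Then $\sum_{j<J}W_c(j)=V_c-O_c-W_c(J)$ and $V-D=\Pi+\sum_cO_c$. Therefore
\[
V-D\ge\varepsilon\sum_c\ell_cV_c+\sum_c(1-\varepsilon\ell_c)O_c-\varepsilon\sum_c\ell_cW_c(J).
\]
The middle sum is nonnegative for large $k$, because $\varepsilon\to0$. The last term is $o(\varepsilon)$, because $\sum_cW_c(J)\le Mg_J\max_\omega v_\omega\to0$. By \eqref{eq:shares},
\[
\sum_c\ell_cV_c\to V\Bigl[(1-\eta)\theta-\frac\eta{1-\tau}\Bigr].
\]
None of these estimates depends on the technology or the equilibrium. Using the definition of $J$, we conclude that
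\[
\Bigl(1-\frac DV\Bigr)\log k\ge\frac{\tau\zeta\log(1/\zeta)}{1-\zeta}\Bigl[(1-\eta)\theta-\frac\eta{1-\tau}\Bigr]-o(1).
\]

\emph{Step 5: Choice of parameters.} The constant on the right tends to $\theta$ as first $\eta\to0$ and then $\tau,\zeta\to1$. Choose a sequence of triples $(\zeta,\tau,\eta)$ along which it tends to $\theta$. Moving along this sequence slowly enough as $k$ grows gives the required networks.
\end{proof}

\end{document}
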